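# An elementary proof of Wulff shape symmetry for the overdetermined Finsler Monge–Ampère problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cianchi and Salani proved that a convex Alexandrov solution of the overdetermined Finsler Monge–Ampère problem can exist only on a Wulff shape, and they identified the solution. Their proof rests on the global $C^{1,\alpha}$ and $W^{2,1}$ regularity theories for the Monge–Ampère equation. We give a short, self-contained proof that takes no second derivative of the solution or of the norm. It consists of one chain of inequalities, used twice, and it works for every norm.

## 1. Introduction

Let $H$ be a norm on $\mathbb R^n$, $n\ge2$, with dual norm $H_0(y)=\max_{\xi\neq0}\xi\cdot y/H(\xi)$. Put $E=H^2/2$ and $E_0=H_0^2/2$. The Finsler Monge–Ampère operator is formally
$$M_Hu=\det\nabla\big(\nabla E(\nabla u)\big).$$
We write $|A|$ for Lebesgue measure, $\partial f$ for the subdifferential of a convex function $f$, and $\partial f(A)=\bigcup_{x\in A}\partial f(x)$. As in [3, §3], a convex function $u$ on $\Omega$ is an *Alexandrov solution* of $M_Hu=1$ if
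$$|\partial E(\partial u(\omega))|=|\omega|\qquad\text{for every Borel set }\omega\subset\Omega. \tag{1}$$

**Theorem 1.** *Let $H$ be any norm on $\mathbb R^n$, let $c>0$, and let $\Omega\subset\mathbb R^n$ be bounded, open and convex. Suppose that $u$ is a convex Alexandrov solution of*
$$M_Hu=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad \partial u(\Omega)=\{H<c\}.$$
*Then, for some $\bar x\in\mathbb R^n$,*
$$\Omega=\{x:H_0(x-\bar x)<c\},\qquad u(x)=\frac{H_0(x-\bar x)^2-c^2}{2}.$$

Since its subgradients are bounded, $u$ is Lipschitz. The Dirichlet condition refers to its continuous extension to $\overline\Omega$.

### Previous results

The problem is a fully nonlinear analogue of Serrin's [13]. For the Euclidean norm it was solved by Brandolini, Nitsch, Salani and Trombetti [1]; see also [2]. Zhao and Jiang [14] recently gave two further proofs in the Euclidean case, for $u\in C^2(\overline\Omega)$. Liang and Liu [10] treat the anisotropic $k$-Hessian problems with $k<n$, for smooth data.

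Cianchi and Salani [3, Theorem 1.1] proved Theorem 1 under the additional assumption that $H^2$ is $C^2$ with positive definite Hessian away from the origin. To my knowledge, theirs is the only proof of the anisotropic theorem in the literature. It applies a trace–determinant inequality to the derivatives of the map $\nabla E\circ\nabla u$ and of its inverse, and combines the results through several integral identities. To justify this, it uses:

- Brenier's theorem on optimal transport;
- Caffarelli's theorems on strict convexity and global $C^{1,\alpha}$ regularity;
- the global $W^{2,1}$ estimate of Savin and Yu, for both $u$ and its Legendre conjugate;
- the Marcus–Mizel chain rule for Sobolev maps.

### What is new

The proof below uses none of these results. The equation enters only once, to show that $\nabla u$ has the same distribution as the gradient of the expected solution. After that, the map $\nabla E\circ\nabla u$ can be replaced by the explicit Knothe map between the two domains. That map does not involve $u$, so no question of regularity arises. The two functions also play symmetric roles, so only one inequality has to be proved.

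The tools are Fubini's theorem, one-variable calculus, the arithmetic–geometric mean inequality, and basic facts about convex sets and functions. We construct the Knothe map in §3, so the proof depends on none of the references. It also removes the smoothness and strong convexity assumptions on $H$.

### Sources of the ideas

The triangular map is due to Knothe [9] and Rosenblatt [11]. Integrating its divergence by parts is Gromov's method for the isoperimetric inequality [7]. Transport is combined with Young's inequality by Cordero-Erausquin, Nazaret and Villani [6]. Exchanging the roles of two solutions is the classical device in Minkowski's uniqueness theorem. The use of barycentres in the equality case comes from the Kneser–Süss proof of the Brunn–Minkowski theorem; see [12, §7.1].

I claim no novelty for the statement of Proposition 3 below. It also follows from uniqueness in the Minkowski problem [12, §8.1], applied to the bodies $\{(x,t):|t|\le -u(x)\}$ and $\{(y,t):|t|\le -v(y)\}$ in $\mathbb R^{n+1}$. Related uniqueness theorems appear in [4, 5, 8]. The route through the Minkowski problem requires mixed volumes and the Brunn–Minkowski theorem with its equality case. Our direct argument requires neither.

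## 2. The proof

Throughout, $U$ and $V$ are nonempty bounded open convex subsets of $\mathbb R^n$. The following classical lemma is proved in §3.

**Lemma 2 (Knothe map).** *If $|U|=|V|$, there is a Borel bijection $S=(S_1,\dots,S_n):U\to V$, equal to the identity when $U=V$, such that:*

*(a) $\int_U f(S(x))\,dx=\int_Vf(y)\,dy$ for every bounded Borel function $f$ on $V$;*

*(b) $S_i$ depends only on $x_1,\dots,x_i$ and is $C^1$ as a function of $x_i$, with $\partial_iS_i>0$ and $\prod_{i=1}^n\partial_iS_i=1$.*

Convex functions are differentiable almost everywhere. The notation $\{\nabla u\in A\}$ refers to points of differentiability.

**Proposition 3.** *Let $u$ and $v$ be convex Lipschitz functions on $\overline U$ and $\overline V$ respectively, negative in the interior and zero on the boundary. Suppose that*
$$|\{x\in U:\nabla u(x)\in A\}|=|\{y\in V:\nabla v(y)\in A\}|\qquad\text{for all Borel }A\subset\mathbb R^n. \tag{2}$$
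*Then $U=V+\bar x$ and $u=v(\cdot-\bar x)$ for some $\bar x\in\mathbb R^n$.*

*Proof.* Translate the two functions so that $U$ and $V$ both have barycentre $0$. Taking $A=\mathbb R^n$ in (2) gives $|U|=|V|$. Let $S:U\to V$ be the Knothe map.

**The inequality.** By (b) and the arithmetic–geometric mean inequality,
$$\operatorname{div}S:=\sum_i\partial_iS_i\ge n, \tag{3}$$
with equality only where every $\partial_iS_i$ equals $1$.

On each chord of $U$ parallel to the $x_i$-axis, $S_i$ is bounded, increasing and $C^1$, while $u$ is Lipschitz and vanishes at both ends. Integrating by parts on compact subintervals and passing to the limit gives $\int|u|\,\partial_iS_i\,dx_i=\int S_i\,\partial_iu\,dx_i$ on the chord. By Fubini's theorem,
$$\int_U|u|\operatorname{div}S\,dx=\int_U\nabla u\cdot S\,dx,
\qquad\text{and likewise}\qquad
n\int_V|v|\,dy=\int_V\nabla v\cdot y\,dy. \tag{4}$$

Let $v^*(\xi)=\sup_{y\in V}(\xi\cdot y-v(y))$, a continuous function on $\mathbb R^n$. By definition,
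$$\xi\cdot y\le v^*(\xi)+v(y)\qquad(\xi\in\mathbb R^n,\ y\in V). \tag{5}$$
If $v$ is differentiable at $y$, then by convexity equality holds in (5) exactly when $\xi=\nabla v(y)$. Therefore
$$
\begin{aligned}
n\int_U|u|\,dx
&\le\int_U|u|\operatorname{div}S\,dx=\int_U\nabla u\cdot S\,dx &&\text{by (3), (4)}\\
&\le\int_U\big(v^*(\nabla u)+v(S)\big)\,dx &&\text{by (5)}\\
&=\int_V\big(v^*(\nabla v)+v\big)\,dy &&\text{by (2), (a)}\\
&=\int_V\nabla v\cdot y\,dy=n\int_V|v|\,dy &&\text{by equality in (5), and (4).}
\end{aligned}\tag{6}
$$
The hypotheses are symmetric in $u$ and $v$, so also $\int_V|v|\le\int_U|u|$. Hence both inequalities in (6) are equalities.

**The equality case.** Since $|u|>0$ in $U$, equality in the first line of (6) gives $\partial_1S_1=1$ almost everywhere. As $S_1$ is a $C^1$ function of $x_1$ alone, $S_1=x_1+a$ for a constant $a$. By (a), $\int_US_1\,dx=\int_Vy_1\,dy=0=\int_Ux_1\,dx$, so $a=0$. Thus $U$ and $V=S(U)$ have the same projection onto the $x_1$-axis.

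This argument applies in every orthonormal coordinate system. So the open convex sets $U$ and $V$ have the same projection onto every line through $0$, and hence $U=V$.

Now $S$ is the identity, and equality in the second line of (6) says that $\nabla u=\nabla v$ almost everywhere. Both functions are Lipschitz and vanish on $\partial U$, so $u=v$. $\square$

*Proof of Theorem 1.* Put $V=\{H_0<c\}$ and $v=E_0-c^2/2$ on $\overline V$. The functions $u$ and $v$ are convex, Lipschitz, nonconstant and zero on the boundary, hence negative in the interior. By Proposition 3, it suffices to verify (2) with $U=\Omega$.

The functions $E$ and $E_0$ are Legendre conjugates, so
$$y\in\partial E(\xi)\iff\xi\in\partial E_0(y)\iff\xi\cdot y=\tfrac12H(\xi)^2+\tfrac12H_0(y)^2. \tag{7}$$
Since $\xi\cdot y\le H(\xi)H_0(y)$, these conditions force $H(\xi)=H_0(y)$. Moreover, $\partial E_0(y)$ is never empty. Hence $\partial E(\{H<c\})=V$, and (1) with $\omega=\Omega$ gives $|\Omega|=|V|$.

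Given a Borel set $A$, let $\omega$ be the Borel set $\{x\in\Omega:\nabla u(x)\in A\}$. Then $\partial u(\omega)\subset A\cap\{H<c\}$. By (7), every $y\in\partial E(\partial u(\omega))$ lies in $V$, and satisfies $\nabla v(y)\in A$ if $v$ is differentiable at $y$. So (1) gives
$$|\{x\in\Omega:\nabla u(x)\in A\}|=|\partial E(\partial u(\omega))|\le|\{y\in V:\nabla v(y)\in A\}|.$$
The same inequality holds for $\mathbb R^n\setminus A$. The two inequalities add up to the equality $|\Omega|=|V|$, so each is an equality. This is (2). $\square$

## 3. Construction of the Knothe map

*Proof of Lemma 2.* We first map $U$ onto the cube $Q=(0,1)^n$. Let
$$m_i(x_1,\dots,x_i)=\int\mathbf 1_U(x)\,dx_{i+1}\cdots dx_n,$$
so that $m_0=|U|$ and $m_n=\mathbf 1_U$. Where $m_{i-1}>0$, define
$$R_i(x_1,\dots,x_i)=\frac1{m_{i-1}(x_1,\dots,x_{i-1})}\int_{-\infty}^{x_i}m_i(x_1,\dots,x_{i-1},t)\,dt .$$

Fix $x_1,\dots,x_{i-1}$ with $m_{i-1}>0$. The integrand is the volume of the slice at height $t$ of a bounded open convex set, so it is positive exactly on an open interval. It is also continuous on that interval. For $i=n$ it is constant there. For $i<n$ this follows from dominated convergence: as $t\to t_0$, the indicator functions of the slices converge everywhere off the boundary of the slice at $t_0$, which is a null set. Thus $x_i\mapsto R_i$ is an increasing $C^1$ diffeomorphism of that interval onto $(0,1)$, and on $U$ we have
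$$\partial_iR_i=\frac{m_i}{m_{i-1}}>0,\qquad \prod_{i=1}^n\partial_iR_i=\frac1{|U|}. \tag{8}$$

Solving $R_i=z_i$ successively for $x_1,\dots,x_n$ shows that $R=(R_1,\dots,R_n)$ is a bijection of $U$ onto $Q$. It is Borel. So is its inverse, by induction on $i$, because $x_i<t$ exactly when $z_i<R_i(x_1,\dots,x_{i-1},t)$.

For bounded Borel $g$, the one-variable substitutions $z_n=R_n,\dots,z_1=R_1$, made in this order, give
$$\frac1{|U|}\int_Ug(R)\,dx=\int_Ug(R)\prod_{i=1}^n\partial_iR_i\,dx=\int_Qg\,dz. \tag{9}$$

Let $\widetilde R:V\to Q$ be the corresponding map for $V$, and set $S=\widetilde R^{-1}\circ R$. This is the identity if $U=V$. Property (a) follows from (9), applied to both $U$ and $V$ with $g=f\circ\widetilde R^{-1}$.

The relations
$$\widetilde R_i(S_1,\dots,S_i)=R_i(x_1,\dots,x_i)$$
show inductively that $S_i$ depends only on $x_1,\dots,x_i$. When only $x_i$ varies, $S_1,\dots,S_{i-1}$ therefore stay fixed. So $S_i$ is $C^1$ in $x_i$, with
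$$\partial_iS_i(x)=\frac{\partial_iR_i(x)}{(\partial_i\widetilde R_i)(S(x))}>0 .$$
By (8), the product of these derivatives is $|V|/|U|=1$. This proves (b). $\square$

## 4. Remarks on the hypotheses

1. The identity $H(-\xi)=H(\xi)$ was never used. Theorem 1 holds for every convex, positively $1$-homogeneous $H:\mathbb R^n\to\mathbb R$ that is positive away from the origin.

2. If $H$ is differentiable away from the origin, then $\partial E$ is single-valued, and (7) gives $\partial E(\partial E_0(y))=\{y\}$. The function in Theorem 1 is then indeed a solution, so the problem is solvable exactly on the translates of $\{H_0<c\}$. This covers all $\ell^p$ norms with $1<p<\infty$, of which only $p=2$ satisfies the hypothesis of [3].

3. For a nondifferentiable norm, the function in Theorem 1 may fail to satisfy (1). In that case the theorem shows that no solution exists on any bounded convex domain.
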